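\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\rk}{\mathbf R}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}
\newcommand{\size}{\operatorname{size}}
\newcommand{\Id}{\operatorname{Id}}

\title[Tight tensors with few slices]{The cost of symmetry: maximal rank and border rank of tight tensors with few slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor rank, Border rank, Tight tensors, Koszul flattenings}

\begin{document}

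\begin{abstract}
We determine, to leading order, the largest rank and border rank of a tight tensor in $\BC^k\ot\BC^m\ot\BC^m$ when $k\to\infty$ and $k=o(\log m)$. Both are $(2+o(1))m$, whereas a generic tensor of this format has border rank of order $km$. Thus on this class Koszul flattenings already give the best possible lower bound. The upper bound on border rank extends to every tensor with a symmetry whose eigenspaces are small. We also show that Clifford multiplication has rank linear in the dimension of the spin module.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses how much complexity a tensor with a regular symmetry can have when one of its three factors is small.

Symmetry is a principal tool for bounding border rank from below, because it reduces a search over all subspaces to a search over invariant ones. The most convenient case is that of Strassen's tight tensors \cite{St91}. For example, Landsberg and Micha{\l}ek \cite{LM} obtain explicit tensors of border rank $2.02m$ in $\BC^m\ot\BC^m\ot\BC^m$ by cutting a tight tensor down to five slices and applying Koszul flattenings to what remains.

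No linear flattening certifies border rank $2m$ or more in $\BC^k\ot\BC^m\ot\BC^m$ with $k\le m$ \cite{Lov}. On the other hand, a generic tensor in this space has border rank at least $km^2/(2m+k-2)$, which is about $km/2$ for small $k$. This leaves the question of where, between $2m$ and $km/2$, the hardest tight tensors lie. Were they near the upper end, equations of a new kind, such as those of \cite{DM}, could be expected to improve the bounds. We show that they lie at the lower end.

We recall the terms used in the statements.

The \emph{rank} $\rk(T)$ of $T\in A\ot B\ot C$ is the least number of terms in an expression $T=\sum_s a_s\ot b_s\ot c_s$. The \emph{border rank} $\ur(T)$ is the least $r$ for which $T$ is in the closure of the tensors of rank at most $r$.

A tensor $T$ is \emph{tight} if in some bases $T=\sum T^{ijl}a_i\ot b_j\ot c_l$ and there are injective integer valued functions $\tau_A,\tau_B,\tau_C$ such that $T^{ijl}\ne0$ implies $\tau_A(i)+\tau_B(j)+\tau_C(l)=0$. Geometrically, $T$ is fixed by a regular semisimple one-parameter subgroup, see \cite{CGLVW}. Write $\rk_{tight}(k,m)$ and $\ur_{tight}(k,m)$ for the maximal rank and the maximal border rank of a tight tensor in $\BC^k\ot\BC^m\ot\BC^m$.

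\subsection{Main Results}

The leading term of our upper bound does not involve the number of slices:

\begin{theorem}\label{upper}
Let $T\in\BC^k\ot\BC^m\ot\BC^m$ be tight. Then for every integer $t\ge1$,
$$\rk(T)\le\Big(2+\frac6t\Big)m+2(6t)^{5k}.$$
\end{theorem}

Theorem \ref{upper} is proved in \S\ref{bandsect}. Known lower bound methods show that the constant $2$ is the correct one:

\begin{theorem}\label{sharp}
If $k\to\infty$ and $k=o(\log m)$, then
$$\rk_{tight}(k,m)=(2+o(1))m\qquad\text{and}\qquad\ur_{tight}(k,m)=(2+o(1))m.$$
If $k$ is fixed, then
$$(2-2^{1-k})m-O(1)\le\rk_{tight}(k,m)\le2m+O\big(m^{1-\frac1{5k+1}}\big).$$
\end{theorem}

Theorem \ref{sharp} is proved in \S\ref{lowersect}.

The upper bound needs much less than tightness. The symmetry may have finite order, it may be unipotent, and it only has to act richly on one of the two large factors. For an invertible linear map $g$, let $\mu(g)$ be the largest dimension of an eigenspace $\ker(g-\lambda\Id)$.

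\begin{theorem}\label{symm}
Let $A,B,C$ have dimensions $k,\bbb,\ccc$, and let $T\in A\ot B\ot C$ be fixed by $g=(g_A,g_B,g_C)\in GL(A)\times GL(B)\times GL(C)$. Then for every integer $t\ge1$,
$$\ur(T)\le\Big(1+\frac3t\Big)(\bbb+\ccc)+2\mu(g_B)(6t)^{10k}.$$
If $g$ is semisimple, the same bound holds for $\rk(T)$.
\end{theorem}

This decides exactly which symmetries are compatible with an unbounded ratio of border rank to dimension, and shows there is no intermediate behavior:

\begin{corollary}\label{gap}
For each $m$ let $g_m,g_m'\in GL_m$. Let $r(k,m)$ be the maximal border rank of a tensor in $\BC^k\ot\BC^m\ot\BC^m$ that is fixed by $(g,g_m,g_m')$ for some $g\in GL_k$, and set
$$L=\sup_k\ \limsup_{m\to\infty}\frac{r(k,m)}m.$$
If $\min\{\mu(g_m),\mu(g_m')\}=o(m)$, then $L\le2$. Otherwise $L=\infty$.
\end{corollary}

Theorem \ref{symm} and Corollary \ref{gap} are proved in \S\ref{symmsect}. In \S\ref{repsect} we deduce two statements about tensors from representation theory. The first covers Clebsch--Gordan maps with one fixed factor and the action of a semisimple Lie algebra on its irreducible modules.

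\begin{corollary}\label{invariant}
Fix a connected complex reductive group $G$ and a finite dimensional $G$-module $A$. If $B,C$ are irreducible $G$-modules and $T\in(A\ot B\ot C)^G$, then $\rk(T)\le(1+o(1))(\bbb+\ccc)$ as $\bbb+\ccc\to\infty$.
\end{corollary}

\begin{corollary}\label{clifford}
Exterior multiplication $\BC^d\times\Lambda^\bullet\BC^d\to\Lambda^\bullet\BC^d$ and Clifford multiplication $\BC^{2d}\times\Lambda^\bullet\BC^d\to\Lambda^\bullet\BC^d$ have rank $\Theta(2^d)$.
\end{corollary}

The defining formulas for these two maps use $d2^{d-1}$ and $d2^d$ multiplications respectively.

\begin{remark}
For concise $T\in\BC^m\ot\BC^m\ot\BC^m$, border substitution gives $\ur(T)\ge m-k+\min_W\ur(T|_W)$, where $W$ runs over the $k$-dimensional subspaces of $A^*$, see \cite{LM,Lov}. With linear flattenings in the last step this cannot go past $3m$. Suppose $T$ is tight and $k=o(\log m)$. Applying Theorem \ref{upper} to a coordinate subspace $W$ shows the right hand side is at most $(3+o(1))m$, whatever method is used to estimate it.
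\end{remark}

\begin{remark}
We do not determine $\rk_{tight}(k,m)$ when $k$ grows faster than $\log m$, and we do not know whether the range $k=o(\log m)$ in Theorem \ref{sharp} is optimal.
\end{remark}

\subsection{Previous bounds and related work}
\begin{itemize}
\item There are tight tensors with about $\log_2m$ slices and rank $2m-O(\log m)$. \cite{AFT}
\item Koszul flattenings give border rank about $(2-\frac1q)m$ for tight tensors with $2q-1$ slices. \cite{LO}
\item A generic tensor supported on five diagonals, the main one and two nearby ones on each side of it, has border rank at least $\frac53m-O(1)$. \cite{LM}
\item The variety of tight tensors in the cubic format has dimension $3m^2+\lceil\frac34m^2\rceil-3m$. \cite{CGLVW}
\end{itemize}
We know of no earlier upper bound for tight tensors with $k$ slices of smaller order than $km$. For rectangular matrix multiplication, savings from amortizing over many columns go back to \cite{BD,LR}.

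Three ingredients of our proof come from elsewhere. The link between rank and commuting matrices is due to Strassen \cite{St83}. Any tuple of $m\times m$ matrices sits inside a commuting nilpotent tuple of size $2m$, but an upper bound on rank requires a \emph{diagonalizable} one, see \cite{Koi}. Theorem \ref{share} below says that for a sum of many small tensors this requirement costs almost nothing. The idea of approximating a module by a sum of small ones is Elek's hyperfiniteness \cite{Elek}. We produce the small pieces by the ball growing argument of \cite{Awe}.

\subsection{Definitions/Notation}
All vector spaces are complex and finite dimensional, with $\dim A=k$, $\dim B=\bbb$ and $\dim C=\ccc$. A tensor $T\in A\ot B\ot C$ assigns to $\alpha\in A^*$ a linear map $T(\alpha):B^*\to C$, which we call a \emph{slice}. Then $\rk(T)$ is the least number of products (linear form in $\alpha$)$\cdot$(linear form in $\beta$) of which $T(\alpha)\beta$ is a linear function.

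Let $\size(T)$ be the minimum of $\dim B'+\dim C'$ over subspaces $B'\subseteq B$, $C'\subseteq C$ with $T\in A\ot B'\ot C'$. Note that $\size(T+T')\le\size(T)+\size(T')$.

The $\ell$-th symmetric power of $A$ is $S^\ell A$. We use the estimate $\binom nj\le(en/j)^j$ without comment.

\section{Sums of tensors that share a factor}\label{sharesect}

A single tensor of size $h$ can have rank of order $kh$. The next theorem shows that in a sum of many such tensors, which need not be related to one another, each costs little more than $h$.

\begin{theorem}\label{share}
Let $\ell\ge0$ and $N\le\dim S^\ell A$. If $T_1,\dots,T_N\in A\ot B\ot C$ each have size at most $h$, then
$$\rk(T_1+\cdots+T_N)\le h\dim S^{\ell+1}A.$$
\end{theorem}

\begin{proof}
We may assume $h$ is an integer. Let $P_j$ be the space of polynomials of degree at most $j$ in $z=(z_1,\dots,z_{k-1})$, so $\dim P_j=\dim S^jA$. Choose a basis to identify $A^*$ with $P_1$, and write
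$$\alpha=\alpha_0+\sum_{i=1}^{k-1}\alpha_iz_i,\qquad T_p(\alpha)=\sum_{i=0}^{k-1}\alpha_iT_{p,i}.$$
Let $H=\BC^h$. We will express $T=\sum_pT_p$ through the multiplication map
\begin{equation}\label{mult}
P_1\times(P_\ell\ot H)\to P_{\ell+1}\ot H,\qquad(\alpha,F)\mapsto\alpha F.
\end{equation}
Point evaluations span $P_{\ell+1}^*$, so there are $\dim P_{\ell+1}$ points $y$ whose evaluations form a basis of it. If $F_1,\dots,F_h$ are the components of $F$, then $\alpha F$ is a linear function of the products $\alpha(y)F_j(y)$. Hence \eqref{mult} has rank at most $h\dim P_{\ell+1}$.

Say $T_p\in A\ot B_p\ot C_p$ with $\dim B_p+\dim C_p\le h$, and regard $T_{p,i}$ as a map $B_p^*\to C_p$. For $\beta\in B^*$ let $\beta_p\in B_p^*$ be its restriction, so that $T(\alpha)\beta=\sum_pT_p(\alpha)\beta_p$. For each $p$ fix an identification $H=B_p^*\oplus C_p\oplus H_p'$, where $H_p'$ makes up the dimension.

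Choose points $x_1,\dots,x_N\in\BC^{k-1}$ whose evaluations are linearly independent on $P_\ell$. For $1\le i\le k-1$ define an endomorphism $E_{p,i}$ of $H$ by
$$E_{p,i}(u,v,w)=\big(0,\,(T_{p,i}-x_{p,i}T_{p,0})u,\,0\big).$$
All products $E_{p,i}E_{p,j}$ vanish. So for each $p$ and each $\epsilon\in\BC$, the operators
$$Z_{p,i}=x_{p,i}\Id+\epsilon E_{p,i},\qquad1\le i\le k-1,$$
commute. We may therefore define a linear map
$$\operatorname{ev}_p:\BC[z]\ot H\to H,\qquad f\ot v\mapsto f(Z_p)v,$$
and it satisfies $\operatorname{ev}_p(\alpha F)=\alpha(Z_p)\operatorname{ev}_p(F)$.

Consider $(\operatorname{ev}_1,\dots,\operatorname{ev}_N):P_\ell\ot H\to H^{\oplus N}$. Its matrix depends polynomially on $\epsilon$. At $\epsilon=0$ it is evaluation at $x_1,\dots,x_N$, which is surjective. So we may fix some $\epsilon\ne0$ for which it is surjective. Then there is a linear map $B^*\to P_\ell\ot H$, $\beta\mapsto F_\beta$, with
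$$\operatorname{ev}_p(F_\beta)=(\beta_p,0,0)\qquad\text{for all }p.$$
It follows that
$$\operatorname{ev}_p(\alpha F_\beta)=\Big(\alpha(x_p)\beta_p,\ \ \epsilon\sum_{i=1}^{k-1}\alpha_i(T_{p,i}-x_{p,i}T_{p,0})\beta_p,\ \ 0\Big).$$
Define $\pi_p:H\to C$ by $\pi_p(u,v,w)=T_{p,0}u+\epsilon^{-1}v$. Since $\alpha(x_p)=\alpha_0+\sum_i\alpha_ix_{p,i}$, the terms involving $x_p$ cancel and $\pi_p\operatorname{ev}_p(\alpha F_\beta)=T_p(\alpha)\beta_p$. Summing over $p$,
$$T(\alpha)\beta=\Big(\sum_p\pi_p\operatorname{ev}_p\Big)(\alpha F_\beta).$$
Thus $T$ is obtained from \eqref{mult} by composing with linear maps, which does not increase rank.
\end{proof}

\begin{remark}
No limit is taken in $\epsilon$, which is why the bound is on rank. The argument works over any infinite field, and so does the proof of Theorem \ref{upper}.
\end{remark}

\section{Banded tensors}\label{bandsect}

Let $\sigma,\mu\ge1$ be integers. Call $T\in A\ot B\ot C$ \emph{$(\sigma,\mu)$-banded} if there are an abelian group $\Gamma$, a nonempty set $S\subseteq\Gamma$ with $|S|\le\sigma$, and decompositions $B^*=\bigoplus_{\gamma\in\Gamma}V_\gamma$ and $C=\bigoplus_{\gamma\in\Gamma}C_\gamma$ into summands of dimension at most $\mu$, such that
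\begin{equation}\label{band}
T(\alpha)V_\gamma\subseteq\bigoplus_{s\in S}C_{\gamma+s}\qquad\text{for all }\alpha\in A^*,\ \gamma\in\Gamma.
\end{equation}
Because abelian groups grow polynomially, a banded tensor can be broken into small pieces that barely overlap.

\begin{lemma}\label{cut}
Let $T$ be $(\sigma,\mu)$-banded and let $t\ge1$ be an integer. Then $T=\sum_pT_p$, where
$$\size(T_p)\le\mu(6t)^{4\sigma}\ \text{ for all }p,\qquad\sum_p\size(T_p)\le\Big(1+\frac1t\Big)(\bbb+\ccc).$$
\end{lemma}

\begin{proof}
Form a bipartite graph whose vertices are the nonzero spaces $V_\gamma$ and $C_\gamma$, with $V_\gamma$ joined to $C_{\gamma+s}$ for $s\in S$. Give each vertex its dimension as weight, so the total weight is $\bbb+\ccc$. By \eqref{band}, $T$ is a sum of components indexed by the edges. The component of the edge from $V_\gamma$ to $C_{\gamma'}$ lies in $A\ot V_\gamma^*\ot C_{\gamma'}$.

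We first count the vertices in a ball. Set $\rho=6\sigma t^2$, let $\rho S$ be the set of sums of $\rho$ elements of $S$, and fix $s_0\in S$. Then
$$|\rho S|\le\binom{\rho+\sigma}\sigma\le\big(e(6t^2+1)\big)^\sigma\le(20t^2)^\sigma.$$
Along a walk one alternately adds and subtracts elements of $S$. So a walk of length at most $2\rho$ from a vertex with index $\gamma$ ends either on the same side, at an index in $\gamma+\rho S-\rho S$, or on the other side, at an index in $\gamma\pm s_0+\rho S-\rho S$. The sign depends only on the starting side. Hence a ball of radius $2\rho$ has at most
$$2(20t^2)^{2\sigma}\le(6t)^{4\sigma}$$
vertices, and the same holds in every subgraph. Since $(1+\frac1t)^t\ge2$ and $6t<8^t$, we also have
\begin{equation}\label{growth}
(6t)^{4\sigma}<2^{12\sigma t}\le\Big(1+\frac1t\Big)^{2\rho}.
\end{equation}

Now repeat the following step until no vertices are left. Choose a vertex of largest weight in the remaining graph. Let $D_j$ be the ball of radius $j$ about it in that graph, and let $w_j$ be the weight of $D_j$. By the choice of center,
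$$w_{2\rho}\le(6t)^{4\sigma}w_0\le\mu(6t)^{4\sigma}.$$
By \eqref{growth} there is some $j<2\rho$ with $w_{j+1}\le(1+\frac1t)w_j$. Let $T_p$ be the sum of the components of the remaining edges that meet $D_j$. Then delete $D_j$ and these edges, keeping the vertices of $D_{j+1}\setminus D_j$.

All the edges used in this step have both ends in $D_{j+1}$, so $\size(T_p)\le w_{j+1}$. This is at most $\mu(6t)^{4\sigma}$, and it is at most $1+\frac1t$ times the weight deleted. Every edge is used exactly once and every vertex is deleted exactly once, and the lemma follows.
\end{proof}

\begin{proposition}\label{bandrank}
If $T$ is $(\sigma,\mu)$-banded, then for every integer $t\ge1$,
$$\rk(T)\le\Big(1+\frac3t\Big)(\bbb+\ccc)+2\mu(6t)^{4\sigma+k}.$$
\end{proposition}

\begin{proof}
Put $\ell=tk$ and $N=\dim S^\ell A$. Then
$$N\le\binom{tk+k}k\le(e(t+1))^k\le(6t)^k,\qquad\dim S^{\ell+1}A=\frac{\ell+k}{\ell+1}N\le\Big(1+\frac1t\Big)N.$$
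Distribute the pieces from Lemma \ref{cut} among $N$ groups, one piece at a time, always adding to a group whose total size is currently smallest. A group that receives a piece has at most the average total size at that moment. So in the end every group has total size at most
$$h=\Big(1+\frac1t\Big)\frac{\bbb+\ccc}N+\mu(6t)^{4\sigma}.$$
Apply Theorem \ref{share} to the $N$ sums of the groups. It gives
$$\rk(T)\le\Big(1+\frac1t\Big)Nh\le\Big(1+\frac1t\Big)^2(\bbb+\ccc)+2\mu(6t)^{4\sigma+k},$$
and $(1+\frac1t)^2\le1+\frac3t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $\Gamma=\BZ$. Place the dual basis vector of $b_j$ in degree $-\tau_B(j)$, place $c_l$ in degree $\tau_C(l)$, and let $S$ consist of the numbers $-\tau_A(i)$. This shows $T$ is $(k,1)$-banded. Now apply Proposition \ref{bandrank} with $\bbb=\ccc=m$.
\end{proof}

\section{Matching lower bounds}\label{lowersect}

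The two lemmas of this section adapt known constructions, and we include their short proofs. The first rests on Koszul flattenings \cite{LO}. If $\dim A=2q-1$, define $T_A^{\wedge}:\Lambda^{q-1}A\ot B^*\to\Lambda^qA\ot C$ by $\omega\ot\beta\mapsto\beta(b)\,(a\wedge\omega)\ot c$ when $T=a\ot b\ot c$, and extend linearly in $T$. A tensor of rank one gives a map of rank $\binom{2q-2}{q-1}$, so
\begin{equation}\label{koszul}
\ur(T)\ge\operatorname{rank}(T_A^\wedge)\Big/\binom{2q-2}{q-1}.
\end{equation}

\begin{lemma}\label{lowerborder}
If $k\ge2q-1$, then $\ur_{tight}(k,m)\ge(2q-1)\lfloor m/q\rfloor$.
\end{lemma}

\begin{proof}
Choose $\lfloor m/q\rfloor$ disjoint intervals of length $q$ in $\{1,\dots,m\}$. Let $A$ have basis $a_i$, $|i|<q$, and let $T=\sum a_{l-j}\ot b_j\ot c_l$, where the sum is over the pairs $j,l$ in a common interval. This tensor is tight, and it stays tight when $A$ is enlarged. The map $T_A^\wedge$ is a direct sum over the intervals. We show each summand is injective, following the argument in \cite[\S3]{Lov}.

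Let $\zeta$ be a primitive $(2q-1)$-st root of unity and define a basis $a_s'$, $1\le s\le 2q-1$, by $a_i=\sum_s\zeta^{si}a_s'$. The part of $T$ belonging to one interval is $\sum_sa_s'\ot b_s'\ot c_s'$, where $b_s'=\sum_j\zeta^{-sj}b_j$ and $c_s'=\sum_l\zeta^{sl}c_l$. By Vandermonde, any $q$ of the $b_s'$ are independent, as are any $q$ of the $c_s'$.

Suppose $\sum_{|I|=q-1}a_I'\ot\beta_I$ is in the kernel. For $|J|=q$, the coefficient of $a_J'$ in its image is $\sum_{s\in J}\pm\beta_{J\setminus\{s\}}(b_s')c_s'$. Hence $\beta_I(b_s')=0$ for the $q$ indices $s\notin I$, and so $\beta_I=0$. Each interval thus contributes $q\binom{2q-1}{q-1}=(2q-1)\binom{2q-2}{q-1}$ to the rank in \eqref{koszul}.
\end{proof}

The second lemma truncates the construction of \cite{AFT}. It uses the substitution method in the following form, see \cite{AFT}. Write $T=\sum_jb_j\ot M_j$ with $M_j\in A\ot C$, and suppose the $M_j$ with $j\in J$ are linearly independent. Then one can add linear combinations of them to the other $M_j$, obtaining $M_j'$, so that
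$$\rk(T)\ge|J|+\rk\Big(\sum_{j\notin J}b_j\ot M_j'\Big).$$

\begin{lemma}\label{lowerrank}
If $2^{k-1}$ divides $m$, then $\rk_{tight}(k,m)\ge(2-2^{1-k})m$.
\end{lemma}

\begin{proof}
Set $m_i=m/2^i$ and
$$T_{k,m}=\sum_{i=0}^{k-1}\ \sum_{j=1}^{m_i}a_i\ot b_j\ot c_{m_i+1-j}.$$
This is tight, with $\tau_A(i)=-m_i-1$, $\tau_B(j)=j$ and $\tau_C(l)=l$. We have $\rk(T_{1,m})=m$.

Let $k>1$. For $j>m/2$ the coefficient of $b_j$ is $a_0\ot c_{m+1-j}$. Substitute these $m/2$ independent elements. This only adds terms $a_0\ot b_j\ot c_l$ with $j,l\le m/2$. So for $l>m/2$ the coefficient of $c_l$ is still $a_0\ot b_{m+1-l}$, and we may substitute these $m/2$ elements as well. Again only terms involving $a_0$ change. Setting $a_0=0$ leaves a copy of $T_{k-1,m/2}$. Therefore $\rk(T_{k,m})\ge m+\rk(T_{k-1,m/2})$, and the bound follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
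Suppose $k\to\infty$ and $k=o(\log m)$. For each fixed $t$ we have $(6t)^{5k}=m^{o(1)}$. As $t$ is arbitrary, Theorem \ref{upper} gives $\rk_{tight}(k,m)\le(2+o(1))m$. Lemma \ref{lowerborder} with $q=\lfloor(k+1)/2\rfloor$ gives $\ur_{tight}(k,m)\ge(2-o(1))m$. Border rank is at most rank, so both estimates are equalities.

For fixed $k$, use Theorem \ref{upper} with $t=\lceil m^{1/(5k+1)}\rceil$, and use Lemma \ref{lowerrank} after rounding $m$ down to a multiple of $2^{k-1}$.
\end{proof}

\begin{remark}
The tensor in Lemma \ref{lowerborder} belongs to the family $\sum_{|l-j|<q}p_{jl}\,a_{l-j}\ot b_j\ot c_l$. Up to reindexing, this family consists of the $2q-1$ central slices of the tensors of \cite{LM}. By semicontinuity, its generic member has rank and border rank $(2+o(1))m$ when $q\to\infty$ and $q=o(\log m)$.
\end{remark}

\section{Arbitrary symmetries}\label{symmsect}

\begin{proof}[Proof of Theorem \ref{symm}]
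The stabilizer of $T$ is an algebraic group, so it contains both factors of the Jordan decomposition $g=g_sg_u$. Write $g_u=\exp(X)$. Then $X$ is nilpotent, commutes with $g_s$, and annihilates $T$. Using Jordan bases in the eigenspaces of $g_s$ on $A$, $B$ and $C$, complete $X$ to an action of $\mathfrak{sl}_2$ that commutes with $g_s$, with raising operator $X$ and lowering operator $Y$.

Since $X$ annihilates $T$, we have $T=\sum_{d\ge0}T^{(d)}$, where $T^{(d)}$ is zero or a highest weight vector of weight $d$, and is fixed by $g_s$. Put $j_d=\lfloor d/2\rfloor$. Let $U^{(d)}$ be the multiple of $Y^{j_d}T^{(d)}$ that satisfies $X^{j_d}U^{(d)}=j_d!\,T^{(d)}$. It has weight $0$ or $1$, it is fixed by $g_s$, and $X^{j_d+1}U^{(d)}=0$. Consequently
\begin{equation}\label{limit}
T=\lim_{\lambda\to\infty}\exp(\lambda X)\,U_\lambda,\qquad\text{where }U_\lambda=\sum_d\lambda^{-j_d}U^{(d)}.
\end{equation}
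If $g$ is semisimple then $X=0$ and $U_\lambda=T$. As $\exp(\lambda X)$ preserves rank, both assertions will follow from the stated bound for $\rk(U_\lambda)$.

Grade $A,B,C$ by $\Gamma=\BC^*\times\BZ$, using the eigenvalue of $g_s$ and the $\mathfrak{sl}_2$-weight, and write $\Gamma$ additively. A Jordan block contributes at most one dimension to each weight, so $\dim B_\gamma\le\mu(g_B)$ for all $\gamma$. The homogeneous components of $U_\lambda$ have degree $0$ or $\theta$, where $\theta$ stands for eigenvalue $1$ and weight $1$. Let $\delta_1,\dots,\delta_k$ be the degrees of a homogeneous basis of $A$. Then $U_\lambda$ satisfies \eqref{band} with
$$V_\gamma=(B_{-\gamma})^*,\qquad S=\{-\delta_i,\ \theta-\delta_i\mid1\le i\le k\}.$$

The spaces $C_\gamma$ may be large, but little of each is used. Replace $C_\gamma$ by the span of the degree $\gamma$ components of the vectors $U_\lambda(\alpha)\beta$. Only $\beta\in\bigoplus_{s\in S}V_{\gamma-s}$ contribute, so this span has dimension at most $2k^2\mu(g_B)\le6^k\mu(g_B)$. As a tensor in the resulting smaller space, $U_\lambda$ is $(2k,6^k\mu(g_B))$-banded. By Proposition \ref{bandrank},
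$$\rk(U_\lambda)\le\Big(1+\frac3t\Big)(\bbb+\ccc)+2\cdot6^k\mu(g_B)(6t)^{9k},$$
which is at most the bound in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Suppose the minimum is $o(m)$. Apply Theorem \ref{symm}, exchanging the last two factors for those $m$ where $\mu(g_m')<\mu(g_m)$. For all fixed $k$ and $t$ this gives $\limsup_mr(k,m)/m\le2+6/t$. Hence $L\le2$.

Otherwise there is $\delta>0$ such that, for infinitely many $m$, the maps $g_m$ and $g_m'$ act by scalars $\lambda$ and $\lambda'$ on subspaces $B'$ and $C'$ of a common dimension $d\ge\delta m$. Every tensor in $\BC^k\ot B'\ot C'$ is fixed by $((\lambda\lambda')^{-1}\Id,g_m,g_m')$. The tensors of border rank at most $r$ in this space form a variety of dimension at most $r(2d+k-2)$. Thus $r(k,m)\ge kd^2/(2d+k-2)$, and $L\ge k\delta/2$ for every $k$.
\end{proof}

\section{Invariant tensors and Clifford multiplication}\label{repsect}

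\begin{proof}[Proof of Corollary \ref{invariant}]
Let $g$ be a general element of a maximal torus of $G$. Its eigenspaces on $B$ are the weight spaces. Their dimensions are Fourier coefficients of the character $\chi_B$ on the compact torus, so $\mu(g_B)\le\int|\chi_B|$. By the Weyl character formula, $|\chi_B|\le|W|/|\Delta|$, where $W$ is the Weyl group and $\Delta$ is the Weyl denominator. Therefore
$$\frac{\mu(g_B)}{\bbb+\ccc}\le\int\min\Big\{1,\ \frac{|W|}{(\bbb+\ccc)|\Delta|}\Big\}.$$
Since $\Delta\ne0$ almost everywhere, the right hand side tends to zero as $\bbb+\ccc\to\infty$, by dominated convergence. Now apply the semisimple case of Theorem \ref{symm}, with $k$ fixed and $t$ arbitrarily large.
\end{proof}

Just beyond the range of Theorem \ref{sharp} the rank is still linear:

\begin{proposition}\label{logrange}
If $k=O(\log m)$, then $\rk_{tight}(k,m)=O(m)$.
\end{proposition}

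\begin{proof}
Assume $m\ge6^5$ and set $k_0=\lfloor\frac15\log_6m\rfloor$. Partition the basis vectors $a_i$ into $\lceil k/k_0\rceil$ sets of at most $k_0$ elements. This writes a tight tensor as a sum of boundedly many tight tensors with at most $k_0$ slices. By Theorem \ref{upper} with $t=1$, each has rank at most $8m+2\cdot6^{5k_0}\le10m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clifford}]
Give the basis vector $e_I\in\Lambda^\bullet\BC^d$ the degree $\sum_{i\in I}2^i$. These degrees are distinct. The slices of Clifford multiplication are spanned by wedging with $e_i$ and contracting with $e_i^*$, which shift the degree by $2^i$ and $-2^i$. These shifts are distinct as well. So both tensors are tight, with $m=2^d$ and $k\le2d$, and Proposition \ref{logrange} gives rank $O(2^d)$. Wedging with $e_1$ is a slice of rank $2^{d-1}$, which gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

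\bibitem{AFT} B. Alexeev, M.~A. Forbes, and J. Tsimerman, \emph{Tensor rank: some lower and upper bounds}, 26th Annual IEEE Conference on Computational Complexity, 2011, pp.~283--291.

\bibitem{Awe} B. Awerbuch, \emph{Complexity of network synchronization}, J. ACM \textbf{32} (1985), 804--823.

\bibitem{BD} R.~W. Brockett and D. Dobkin, \emph{On the number of multiplications required for matrix multiplication}, SIAM J. Comput. \textbf{5} (1976), 624--628.

\bibitem{CGLVW} A. Conner, F. Gesmundo, J.~M. Landsberg, E. Ventura, and Y. Wang, \emph{Towards a geometric approach to Strassen's asymptotic rank conjecture}, arXiv:1811.05511.

\bibitem{DM} M. Dole\v{z}\'alek and M. Micha{\l}ek, \emph{Nonlinear methods for tensors: determinantal equations for secant varieties beyond cactus}, arXiv:2602.12762.

\bibitem{Elek} G. Elek, \emph{Infinite dimensional representations of finite dimensional algebras and amenability}, Math. Ann. \textbf{369} (2017), 397--439.

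\bibitem{Koi} P. Koiran, \emph{On tensor rank and commuting matrices}, arXiv:2006.02374.

\bibitem{LM} J.~M. Landsberg and M. Micha{\l}ek, \emph{Towards finding hay in a haystack: explicit tensors of border rank greater than $2.02m$ in $\BC^m\ot\BC^m\ot\BC^m$}, arXiv:1912.11927.

\bibitem{LO} J.~M. Landsberg and G. Ottaviani, \emph{New lower bounds for the border rank of matrix multiplication}, Theory Comput. \textbf{11} (2015), 285--298.

\bibitem{LR} G. Lotti and F. Romani, \emph{On the asymptotic complexity of rectangular matrix multiplication}, Theoret. Comput. Sci. \textbf{23} (1983), 171--185.

\bibitem{Lov} B. Lovitz, \emph{Explicit tensors beyond the linear flattening barrier}, arXiv:2610.08504.

\bibitem{St83} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\bibitem{St91} V. Strassen, \emph{Degeneration and complexity of bilinear maps: some asymptotic spectra}, J. Reine Angew. Math. \textbf{413} (1991), 127--180.

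\end{thebibliography}

\end{document}
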